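\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\numberwithin{equation}{section}

\newcommand*{\N}{\mathbb{N}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\cP}{\mathcal{P}}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Subadditive and multiplicative ergodic theorems along subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the pointwise ergodic theorems along polynomials and primes do not extend to matrix products: Lyapunov exponents can fail to exist along any sequence whose gaps tend to infinity in density.
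The subadditive ergodic theorem forces the gaps to repeat periodically over arbitrarily many scales, and it holds along typical return times only in the periodic case.
We also construct a sequence of zero Banach density along which the theorems of Kingman and Oseledets hold for all bounded processes.
\end{abstract}
\maketitle

\section{Introduction}
Let $T$ be an invertible measure-preserving transformation of a probability space $(X,\mu)$.
A \emph{process} over $T$ is a family of measurable functions $F(E)=F(E,\cdot)$, indexed by the finite sets $E\subset\Z$, such that
\[
F(E+1,x)=F(E,Tx),\qquad |F(E)|\leq C|E|,
\]
and
\[
F(E\cup E')\leq F(E)+F(E')\quad\text{whenever }\max E<\min E'.
\]
It is \emph{regular} if removing the least or the largest element of $E$ changes $F(E)$ by at most $C$.
For an increasing sequence of integers $a=(a_{n})_{n\geq1}$ we write
\[
g_{n}=a_{n+1}-a_{n},\qquad F_{N}=F(\{a_{1},\dots,a_{N}\}).
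\]
Every matrix function $A$ with $A$ and $A^{-1}$ bounded gives a regular process with
\[
F_{N}=\log\|\Pi_{N}\|,\qquad \Pi_{N}(x)=A(T^{a_{N}}x)\cdots A(T^{a_{1}}x).
\]

For additive processes $F_{N}/N$ is an ergodic average along $a$.
These averages converge almost everywhere along polynomials, primes, and typical return times \cite{Bou,Wie}.
The variational method of \cite{Bou} has since produced quantitative versions along polynomials and primes \cite{Kra,ZK}, and weighted and vector-valued versions for averages over balls \cite{KZK}.
For $a_{n}=n$ one can pass from sums of vectors to products of matrices and to arbitrary processes, by the theorems of Furstenberg--Kesten \cite{FK}, Oseledets \cite{Ose}, and Kingman \cite{Kin}.
Kingman's theorem for a power of $T$ also covers regular processes along sequences with eventually periodic gaps.

We ask whether the two theories can be combined.
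The closest earlier results that we know are due to Kifer and Sodin \cite{KS}, who prove convergence for nonconventional matrix products over independent and Markov sequences.
Over general systems the answer is negative, even for a fixed analytic cocycle.
Denote by $R_{x}$ the rotation of $\R^{2}$ by the angle $x$.

\begin{theorem}
\label{thm:matrix}
Suppose that $\{n: g_{n}\leq G\}$ has density zero for every $G$.
Let $Tx=x+\alpha$ on $\R/2\pi\Z$ and
\[
A(x)=R_{x}\diag(4,1/4)R_{-x}\in \mathrm{SL}_{2}(\R).
\]
Then for a residual set of $\alpha$ and for every $x$ we have
\[
\liminf_{N\to\infty}\frac1N\log\|\Pi_{N}(x)\|\leq\log 2<\log\frac{17}{8}\leq\limsup_{N\to\infty}\frac1N\log\|\Pi_{N}(x)\|.
\]
\end{theorem}
The hypothesis holds for increasing polynomial sequences of degree at least two, for $\lfloor n^{c}\rfloor$ with $c>1$, and, by Brun's sieve, for the primes.
The norm $\|\Pi_{N}(x)\|$ turns out not to depend on $x$, so convergence in measure fails too.
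In contrast with the $L^{1}$ counterexample along the squares \cite{BM}, all functions involved are bounded.

For general processes the obstruction is much wider and does not require sparseness.
Call $a$ \emph{bad} if there is a regular process over a Bernoulli shift for which $F_{N}/N$ diverges almost everywhere.
Say that $a$ has \emph{long repetitions} if for every $\Lambda\in\N$ there are infinitely many $n$ such that, for some $1\leq h\leq n$,
\begin{equation}
\label{eq:rep}
g_{m+h}=g_{m}\quad\text{for all } n<m\leq\Lambda n.
\end{equation}

\begin{theorem}
\label{thm:rigid}
Every increasing sequence without long repetitions is bad.
\end{theorem}
For example, the integers with ternary digits in $\{0,1\}$ form a bad sequence: here $g_{m}$ determines the $2$-adic valuation of $m$, so \eqref{eq:rep} fails at powers of two.
The theorem also applies to many sequences with bounded gaps.
By \cite{AC}, if an automatic sequence is not eventually periodic, then $|UV^{s}|/|UV|$ is bounded over its prefixes of the form $UV^{s}$.
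Hence a sequence with automatic gaps is bad unless its gaps are eventually periodic.

Return times may have long repetitions, but they obey the same dichotomy.
\begin{theorem}
\label{thm:return}
Let $(Y,\nu,\sigma)$ be an ergodic probability-preserving system and $\nu(B)>0$.
Then either
\begin{enumerate}
\item $1_{B}\circ\sigma^{q}=1_{B}$ almost everywhere for some $q\geq1$, or
\item the sequence $\{n\geq1:\sigma^{n}y\in B\}$ is bad for almost every $y$.
\end{enumerate}
\end{theorem}
Thus the return times theorem has a subadditive version only when it follows directly from Kingman's theorem.
It fails already for the visits of an irrational rotation to a proper arc.

These results might suggest that only eventually periodic gaps are admissible.
That is false, and there is even a sparse multiplicative ergodic theorem.
\begin{theorem}
\label{thm:good}
There is an increasing sequence of zero upper Banach density along which $F_{N}/N$ converges almost everywhere for every process over every $T$.
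Along this sequence $(\Pi_{N}^{*}\Pi_{N})^{1/2N}$ converges almost everywhere for every measurable $A:X\to\mathrm{GL}_{d}(\R)$ with $A$ and $A^{-1}$ bounded.
\end{theorem}

We do not characterize the admissible sequences among all those with long repetitions.
Nor do we decide when the processes in Theorems~\ref{thm:rigid} and~\ref{thm:return} can be taken to come from matrices.

Intervals of indices such as $(m,n]$ consist of integers, and $a(I)=\{a_{n}:n\in I\}$.
The mean over a finite set is denoted by $\avg$, and $T^{n}f=f\circ T^{n}$.

\section{Divergence of matrix products}
The lower bound below is a local form of Herman's subharmonicity argument \cite{Her}, see also \cite{AB}.
Cancellation between the two halves of a product is a known source of exceptional points and parameters for cocycles \cite{Fur,GK,GS}.
Our cocycle is chosen so that an exceptional parameter affects all points of the system at once.

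In the orthonormal basis $(1,\pm i)/\sqrt2$ the rotation $R_{-\theta}$ becomes $e^{-i\theta}\diag(e^{2i\theta},1)$, and $\diag(4,1/4)$ becomes
\[
H=\begin{pmatrix}c&s\\ s&c\end{pmatrix},\qquad c=\frac{17}{8},\quad s=\frac{15}{8}.
\]
Adjacent rotations in $\Pi_{N}(x)$ combine to $R_{-g_{n}\alpha}$.
Therefore $\|\Pi_{N}(x)\|=\|M_{N}(e^{2i\alpha})\|$, where
\[
M_{N}(z)=HZ_{N-1}H\cdots HZ_{1}H,\qquad Z_{n}=\diag(z^{g_{n}},1).
\]
Write the second column of $M_{N}$ as $p_{N}\cdot(\zeta_{N},1)$.
Then $p_{1}=c$, $\zeta_{1}=s/c$, and
\begin{equation}
\label{eq:recursion}
p_{n+1}=p_{n}(c+sz^{g_{n}}\zeta_{n}),\qquad
\zeta_{n+1}=\frac{s+cz^{g_{n}}\zeta_{n}}{c+sz^{g_{n}}\zeta_{n}}.
\end{equation}
By induction $|\zeta_{N}|<1$ and $p_{N}\neq0$ on the closed unit disc, and both functions are holomorphic near it.
For $|z|=1$ the matrix $M_{N}$ is a unimodular multiple of an element of $\mathrm{SU}(1,1)$, so
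\begin{equation}
\label{eq:cosh}
|p_{N}|=\cosh\log\|M_{N}\|,\qquad|\zeta_{N}|=\tanh\log\|M_{N}\|.
\end{equation}

\begin{lemma}
\label{lem:high}
For every open arc $J$ of the unit circle we have
\[
\sup_{J}\log\|M_{N}\|\geq N\log c-o(N).
\]
\end{lemma}
\begin{proof}
Given $\epsilon>0$, choose $z_{0}$ in the open disc from which the complement of $J$ has harmonic measure at most $\epsilon$.
The function $\log|p_{N}|$ is harmonic, and $0\leq\log|p_{N}|\leq\log\|M_{N}\|\leq N\log4$ on the circle.
Hence, by \eqref{eq:recursion},
\[
\sup_{J}\log\|M_{N}\|+\epsilon N\log 4
\geq\log|p_{N}(z_{0})|
\geq\sum_{n<N}\log(c-s|z_{0}|^{g_{n}}).
\]
The last sum is $N\log c-o(N)$ by the hypothesis on the gaps.
\end{proof}

\begin{lemma}
\label{lem:low}
For every open arc $J$ there is a constant $C_{J}$ such that $g_{n}>C_{J}$ implies $\|M_{2n}(z)\|\leq3\cdot4^{n}$ for some $z\in J$.
\end{lemma}
\begin{proof}
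Factor $M_{2n}=QZ_{n}M_{n}$.
The transpose of $Q$ is a product of the same form as $M_{n}$.
So the second row of $Q$ equals $q\cdot(\omega,1)$, where $q,\omega$ have the properties listed for $p_{n},\zeta_{n}$.
We obtain
\[
p_{2n}=p_{n}q(1+\Phi),\qquad\Phi=z^{g_{n}}\zeta_{n}\omega.
\]
At a point of the circle write $\|M_{n}\|=e^{u}$ and $\|Q\|=e^{v}$, so that $0\leq u,v\leq n\log4$ and $|\Phi|=\tanh u\tanh v$.
If $|\Phi|<1/2$, then one of $e^{u},e^{v}$ is less than $3$, and $\|M_{2n}\|\leq3\cdot4^{n}$.
If $\Phi$ is real and negative, then $|p_{2n}|=\cosh(u-v)$, and $\|M_{2n}\|=e^{|u-v|}\leq4^{n}$ by \eqref{eq:cosh}.

Suppose that neither case occurs on $J$.
Then $\theta=\arg\Phi\in(-\pi,\pi)$ is smooth on $J$.
Fix a smooth function $0\leq\psi\leq1$ supported in $J$ and equal to $1$ on a subarc $J'$.
Fix also a smooth $\beta\geq0$ supported in $J'$ with integral $1$.
The function $w=\psi\log|\Phi|$ is smooth on the circle and satisfies $|w|\leq1$ and $w\geq\log|\Phi|$.
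Let $\mathbf{P}$ denote the Poisson extension.
Since $\log|\zeta_{n}\omega|$ is subharmonic,
\[
\log|\Phi(z)|\leq g_{n}\log|z|+\mathbf{P}w(z),\qquad|z|\leq1,
\]
with equality on $J'$.
Comparing radial derivatives and using the Cauchy--Riemann equations we get
\[
\theta'=\partial_{r}\log|\Phi|\geq g_{n}+\partial_{r}\mathbf{P}w\quad\text{on }J'.
\]
The operator $w\mapsto\partial_{r}\mathbf{P}w$ on the circle is symmetric, so integration against $\beta$ gives
\[
g_{n}\leq-\int\theta\beta'-\int w\,\partial_{r}\mathbf{P}\beta\leq\pi\|\beta'\|_{1}+\|\partial_{r}\mathbf{P}\beta\|_{1}=:C_{J}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
The gaps are unbounded.
By the two lemmas, for each $m$ the open sets
\[
\bigcup_{N\geq m}\{\log\|M_{N}\|>N(\log c-1/m)\}
\quad\text{and}\quad
\bigcup_{N\geq m}\{\|M_{N}\|<4\cdot2^{N}\}
\]
are dense in the circle.
The conclusion holds whenever $e^{2i\alpha}$ lies in all of them.
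\end{proof}

\section{A divergence criterion}
Let $I\subset\N$ be a finite interval.
An interval $I+t\subset\N$ is a \emph{copy} of $I$ with \emph{offset} $o$ if $a_{n+t}=a_{n}+o$ for all $n\in I$.
Distinct copies of $I$ have distinct offsets.
By a diagonal argument we can fix an infinite set $\mathcal{N}\subset\N$ along which all the frequencies
\[
\phi(I)=\lim_{N\in\mathcal{N}}\frac1N\#\{\text{copies of }I\text{ contained in }(0,N]\}
\]
exist.

In this section and the next, $X=[0,1]^{\Z\times\N}$ carries the product Lebesgue measure and $T$ is the shift in the $\Z$ direction.
The coordinates in $\Z\times\{l\}$ form a \emph{row}.
A set or a function is \emph{local} if it depends on finitely many coordinates.

Fix an integer $L\geq8$.
A \emph{mark} is a triple $(I,k,S)$, where $k\in\N$, $I$ is an interval with $3k\leq|I|\leq Lk$, and $S\subset X$ is local.
We denote by $I^{\circ}$ the interval obtained by deleting $k$ indices at each end of $I$.
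A copy of $I$ with offset $o$ is \emph{active} at $x$ if $T^{o}x\in S$.
The \emph{cost} of a finite family of marks is
\[
\sum_{(I,k,S)}k\,\phi(I^{\circ})\,\mu(S).
\]

\begin{proposition}
\label{prop:criterion}
Let $c>0$.
Suppose that for all $\delta>0$ and $k_{0}\in\N$ there is a finite family of marks, all with $k\geq k_{0}$, such that
\begin{enumerate}
\item its cost is at most $\delta$, and
\item\label{item:dip} for $x$ in a set of measure at least $c$ there is $N\geq k_{0}$ such that $(0,N]$ contains disjoint active copies of total length at least $cN$.
\end{enumerate}
Then $a$ is bad.
\end{proposition}
\begin{proof}
Any countable family of marks defines a process as follows.
Given $x$, assign the price $1$ to each singleton in $\Z$.
For each mark $(I,k,S)$, subinterval $J\subset I$, and $o\in\Z$ with $T^{o}x\in S$, assign the price $|I|-k$ to the set $a(J)+o$.
Let $F(E,x)$ be the least total price of a partition of $E$ into priced sets, each consisting of consecutive elements of $E$.
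This is a process with $0\leq F(E)\leq|E|$.
Removing an extreme element of $E$ does not increase $F(E)$ and decreases it by at most $1$, so $F$ is regular.

Consider a partition of $a((0,N])$.
A piece $a(J)+o$ is cheaper than the singletons that it contains only if $|J|>|I|-k$.
In that case it saves at most $k$, and it contains $a(I')$ for a copy $I'$ of $I^{\circ}$ with offset $o$.
Hence
\begin{equation}
\label{eq:saving}
N-F_{N}(x)\leq\sum_{(I,k,S)}k\sum_{o}1_{S}(T^{o}x),
\end{equation}
where $o$ runs over the offsets of the copies of $I^{\circ}$ in $(0,N]$.
Conversely, an active copy of $I$ saves $k\geq|I|/L$.
Thus in the situation of (\ref{item:dip}) we have
\begin{equation}
\label{eq:dip}
F_{N}(x)\leq(1-c/L)N.
\end{equation}

We choose finite families $\mathcal{F}_{j}$ and increasing $N_{j}\in\mathcal{N}$ inductively, starting with $N_{0}=0$.
Let $\mathcal{F}_{j}$ be given by the hypothesis with $\delta=2^{-j-2}c/L$ and $k_{0}>N_{j-1}$.
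Relabel its rows so that they are disjoint from the rows of the earlier families.
The contribution of $\mathcal{F}_{1},\dots,\mathcal{F}_{j}$ to \eqref{eq:saving} has mean at most $(c/4L+o(1))N$ along $\mathcal{N}$.
Its variance is $O(N)$, because the sets $S$ are local and distinct copies have distinct offsets.
So we can choose $N_{j}$ such that this contribution is at most $cN_{j}/2L$ outside a set of measure $2^{-j}$.

Let $F$ be the process defined by $\bigcup_{j}\mathcal{F}_{j}$.
Later families do not contribute to \eqref{eq:saving} at $N=N_{j}$, since they have $|I^{\circ}|\geq k>N_{j}$.
By the first Borel--Cantelli lemma, $\limsup F_{N}/N\geq1-c/2L$ almost everywhere.
The events (\ref{item:dip}) of the different families are independent.
By the second Borel--Cantelli lemma and \eqref{eq:dip}, $\liminf F_{N}/N\leq1-c/L$ almost everywhere.
\end{proof}

The single mark $((0,Lk],k,X)$ satisfies (\ref{item:dip}) with $c=1$ and $N=Lk$.
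This gives the following condition, which is analogous to the positivity of weights in Lenz's characterization of subshifts with a uniform subadditive ergodic theorem \cite{Len}.
\begin{corollary}
\label{cor:rare}
If $\liminf_{k\to\infty}k\,\phi((k,(L-1)k])=0$ for some $L\geq8$, then $a$ is bad.
\end{corollary}

\section{Sequences without long repetitions}
Suppose that for some $\Lambda$ and all large $n$ there is no $1\leq h\leq n$ satisfying \eqref{eq:rep}.
Put
\[
L=2\Lambda+6,\qquad V_{k}=(k,(L-1)k],\qquad V_{k}^{\circ}=(2k,(L-2)k].
\]
If $V_{k}^{\circ}+t$ and $V_{k}^{\circ}+t+h$ are both copies of $V_{k}^{\circ}$ and $1\leq h\leq2k$, then $g_{m+h}=g_{m+h+t}=g_{m}$ for $2k<m\leq2\Lambda k$.
This is impossible for large $k$.
Together with Corollary~\ref{cor:rare} this allows us to assume that there are $c_{0}>0$ and $k_{*}$ such that for all $k\geq k_{*}$
\begin{gather}
\text{distinct copies of $V_{k}^{\circ}$ start more than $2k$ apart},\label{eq:separated}\\
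k\,\phi(V_{k})\geq c_{0}.\label{eq:frequent}
\end{gather}

Now a mark on $V_{k}$ is cheap only if it is seldom active.
We arrange $2^{K}$ such marks in a binary tree, in such a way that every level of the tree adds the same amount to the expected number of active copies at a given index.
The tree is modeled on the recursive constructions of Ornstein \cite{Orn} and Tao \cite{Tao} for Markov operators on $L^{1}$.

For $1\leq d\leq K$ let $\cP_{d}$ be the set of pairs $(i,j)$ of elements of $\{0,1\}^{K}$ with $i_{d}=0$, $j_{d}=1$, and $i_{e}=j_{e}$ for all $e>d$.
Thus $|\cP_{d}|=2^{K-d}4^{d-1}$.
Given integers $k_{i}\geq k_{*}$ for $i\in\{0,1\}^{K}$, let $p_{ij}$ be the largest proportion of $V_{k_{j}}$ that can be covered by disjoint copies of $V_{k_{i}}$ contained in $V_{k_{j}}$.

\begin{lemma}
\label{lem:presence}
We have
\[
\sum_{d=1}^{K}\avg_{(i,j)\in\cP_{d}}\Big(p_{ij}+\frac{2k_{i}}{k_{j}}\Big)\geq\frac{c_{0}^{2}K}{4}-1.
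\]
\end{lemma}
\begin{proof}
Let $N\in\mathcal{N}$ be large and keep every $L$-th copy of $V_{k_{i}}$ in $(0,N]$.
The retained copies are disjoint by \eqref{eq:separated}.
Their union $U_{i}$ satisfies $|U_{i}|\geq c_{0}N/2$ by \eqref{eq:frequent}.

Consider a retained copy of $V_{k_{j}}$.
The retained copies of $V_{k_{i}}$ inside it translate to disjoint copies inside $V_{k_{j}}$, and at most two others meet it.
Hence
\begin{equation}
\label{eq:intersection}
|U_{i}\cap U_{j}|\leq(p_{ij}+2k_{i}/k_{j})N.
\end{equation}
Fix $n\leq N$ and set $u(i)=1_{U_{i}}(n)$.
Let $u_{d}$ be the average of $u$ over the digits $i_{1},\dots,i_{d}$.
Then
\[
\avg_{(i,j)\in\cP_{d}}u(i)u(j)=\avg u_{d}^{2}-\avg(u_{d-1}-u_{d})^{2}.
\]
The differences $u_{d-1}-u_{d}$ are orthogonal, so the sum of these expressions over $d$ is at least $K(\avg u)^{2}-1$.
Averaging over $n$ and using Jensen's inequality and \eqref{eq:intersection} proves the claim.
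\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
We verify the hypothesis of Proposition~\ref{prop:criterion}.
Let $k_{0}\geq k_{*}$, let $K$ be large, and put $\epsilon=1/2K$.
With the integer $C(\cdot,\cdot)$ from Lemma~\ref{lem:colour} define $Q_{0}=1$ and
\[
C_{d}=C(4^{d}Q_{d-1},\epsilon),\qquad
\rho_{d}=K(C_{d}+2)Q_{d-1},\qquad
Q_{d}=\rho_{d}Q_{d-1}.
\]
For $i\in\{0,1\}^{K}$ put $k_{i}=k_{0}\prod_{d}\rho_{d}^{i_{d}}$.
Then
\begin{equation}
\label{eq:ratio}
K(C_{d}+2)\leq k_{j}/k_{i}\leq Q_{d}\quad\text{for }(i,j)\in\cP_{d}.
\end{equation}
For each such pair select a disjoint family of copies that attains $p_{ij}$, and let $O_{ij}$ be its set of offsets.
Thus $|O_{ij}|=p_{ij}k_{j}/k_{i}\leq Q_{d}$.

View $\{0,1\}^{K}$ as the set of leaves of a binary tree whose nodes of height $d$ are the strings $v=(v_{d+1},\dots,v_{K})$.
For $v$ of height $d\geq1$ let $D_{v}$ be the union of the sets $O_{ij}$ over the pairs $(i,j)\in\cP_{1}\cup\dots\cup\cP_{d-1}$ that lie below $v$.
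Then $|D_{v}|\leq4^{d}Q_{d-1}$.
Let $\chi_{v}:X\to\{0,1\}$ be given by Lemma~\ref{lem:colour} for $D_{v}$.
For each leaf $i$ let $\Omega_{i}$ be a local set of measure $1/K$.
We place all $\chi_{v}$ and $\Omega_{i}$ on separate rows.

Define a leaf $\iota(x)$ by descending from the root and taking the digit $\chi_{v}(x)$ at each node $v$.
Our marks are
\[
(V_{k_{i}},k_{i},S_{i}),\qquad S_{i}=\{\iota=i\}\cap\Omega_{i}.
\]
By \eqref{eq:separated} their cost is at most $\sum_{i}\mu(S_{i})=1/K$.

Choose $x$ according to $\mu$, put $j=\iota(x)$, and choose $n$ uniformly in $V_{k_{j}}$.
Let $Z$ be the number of leaves $i$ with $(i,j)\in\bigcup_{d}\cP_{d}$ such that $n$ lies in an active member of the family selected for $(i,j)$.
We estimate the first two moments of $Z$.

Let $(i,j)\in\cP_{d}$ and $o\in O_{ij}$.
The event $\{\iota(x)=j,\ \iota(T^{o}x)=i\}$ is an intersection of independent events, one for each inner node on the paths to $i$ and $j$.
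Each of the $K-d$ nodes $v$ of height greater than $d$ has $o\in D_{v}$ and contributes a factor of at least $(1-\epsilon)/2$.
The node of height $d$ contributes $1/4$ for all but $C_{d}$ values of $o$.
The remaining $2(d-1)$ nodes contribute $1/2$ each.
So for all but $C_{d}$ values of $o$ the event has measure at least $1/(8|\cP_{d}|)$.
The event $T^{o}x\in\Omega_{i}$ is independent of it, and a copy of $V_{k_{i}}$ occupies the proportion $k_{i}/k_{j}$ of $V_{k_{j}}$.
By Lemma~\ref{lem:presence} and \eqref{eq:ratio},
\begin{equation}
\label{eq:first}
\E Z\geq\frac{1}{8K}\sum_{d=1}^{K}\avg_{(i,j)\in\cP_{d}}\Big(p_{ij}-\frac{C_{d}k_{i}}{k_{j}}\Big)
\geq\frac{1}{8K}\Big(\frac{c_{0}^{2}K}{4}-2\Big)\geq\frac{c_{0}^{2}}{40}
\end{equation}
if $K$ is large.

For the second moment fix $j$ and $n\in V_{k_{j}}$.
Consider the leaves $i$ for which $n$ lies in a copy selected for $(i,j)$.
Let $o_{i}$ be the offset of that copy and put $B_{i}=\{\iota(x)=j,\ T^{o_{i}}x\in S_{i}\}$.
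For fixed $i$, removing the paths to $i$ and $j$ leaves at most $2K$ subtrees.
Suppose that $i'$ lies in such a subtree, with root $w$ of height $e\geq0$.
Then $B_{i'}$ requires that $T^{o_{i'}}x\in\Omega_{i'}$ and that the descent from $w$ at the point $T^{o_{i'}}x$ ends at $i'$.
This has probability $2^{-e}/K$ and is independent of $B_{i}$.
The subtree has $2^{e}$ leaves, so
\[
\sum_{i'\neq i}\mu(B_{i}\cap B_{i'})\leq2\mu(B_{i}).
\]
Summing over $i$, averaging over $n$, and summing over $j$ gives $\E Z^{2}\leq3\E Z$.
By the Cauchy--Schwarz inequality and \eqref{eq:first},
\[
\PP(Z\geq1)\geq\E Z/3\geq2c_{1},\qquad c_{1}=c_{0}^{2}/240.
\]

Consequently, for $x$ in a set of measure at least $c_{1}$, active copies contained in $V_{k_{j}}$, $j=\iota(x)$, cover at least the proportion $c_{1}$ of it.
Every finite family of intervals has a disjoint subfamily that covers at least half of its union.
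With $N=Lk_{j}\leq2|V_{k_{j}}|$ we obtain condition (\ref{item:dip}) of Proposition~\ref{prop:criterion} with $c=c_{1}/4$.
This constant does not depend on $K$ or $k_{0}$, while the cost is at most $1/K$.
\end{proof}

\section{Return times}
For typical points of a stationary process, long repetitions are incompatible with the recurrence required by Corollary~\ref{cor:rare}.
\begin{proposition}
\label{prop:stationary}
Let $\PP$ be the law of a stationary ergodic sequence $g=(g_{n})_{n\geq1}$ of positive integers that is almost surely not eventually periodic.
Then almost surely every sequence with gaps $g$ is bad.
\end{proposition}
This implies Theorem~\ref{thm:return}.
Indeed, the gaps between the returns of $y$ depend only on the first point at which its orbit enters $B$.
The law of that point is absolutely continuous with respect to $\nu|_{B}$, under which the gaps form a stationary ergodic sequence.
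If they are eventually periodic with positive probability, then by the ergodic theorem there is $h$ with $g_{m+h}=g_{m}$ almost surely.
The sum $g_{1}+\dots+g_{h}$ is then almost surely a constant $q$, and the first alternative holds.

\begin{proof}
Let $\phi_{g}(I)$ be the probability that a sample of $\PP$ begins with the word $(g_{m}:m,m+1\in I)$.
For almost every $g$ this is the frequency $\phi(I)$, with $\mathcal{N}=\N$.
Suppose that the conclusion fails.
By Theorem~\ref{thm:rigid} and Corollary~\ref{cor:rare} there are $c>0$ and a set $G_{0}$ of positive measure whose elements have long repetitions, are not eventually periodic, and satisfy
\[
\liminf_{k\to\infty}k\,\phi_{g}((k,30k])>c.
\]
By ergodicity almost every $g$ has a shift $(g_{m+n})_{m\geq1}$ in $G_{0}$.
For large $k$ and $k'=\lfloor k/2\rfloor$ we have $(k,9k]\subset(k',30k']+n$.
Hence $\liminf k\,\phi_{g}((k,9k])>c$ almost surely.
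Choose $k_{0}$ so large that the set
\[
G=\{g:k\,\phi_{g}((k,9k])\geq c\text{ for all }k\geq k_{0}\}
\]
meets $G_{0}$ and has measure greater than $1-c/4$.

Let $r>4/c$ be an integer and $g\in G\cap G_{0}$.
Choose $n\geq8k_{0}$ and $h\leq n$ satisfying \eqref{eq:rep} with $\Lambda=4^{r}$.
Call $m$ a \emph{break} of a sequence $g'$ if $g'_{m+h}\neq g'_{m}$, and let $\tau(g')$ be its first break.
Call $t$ \emph{attained} if some element of $G$ has a break at $t$ and none in $(t/2,t)$.
The first break $t_{0}$ of $g$ after $n$ is attained, and $t_{0}>4^{r}n$.

Suppose that $t\geq n$ is attained by $g'\in G$, and let $k=\lfloor t/2\rfloor$.
The word $(g'_{m})_{k<m<9k}$ has probability at least $c/k$.
Since $t+h<9k$, this word exhibits both the break at $t$ and the absence of breaks in $(k,t)$.
By stationarity $\PP(\tau=s)\geq c/k\geq2c/t$ for every $1\leq s\leq t/2$.
As $t\geq8$, it follows that
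\begin{equation}
\label{eq:tau}
\PP(t/4<\tau\leq t/2)\geq c/4.
\end{equation}
This event meets $G$, so some $t'\in(t/4,t/2]$ is attained.

Starting from $t_{0}$ we obtain attained values $t_{0},\dots,t_{r-1}\geq n$ with $t_{l+1}\leq t_{l}/2$.
The corresponding events in \eqref{eq:tau} are disjoint, which contradicts $rc/4>1$.
\end{proof}

\section{A good sequence of zero density}
Sequences of zero density that satisfy Birkhoff's theorem go back to the block constructions of Bellow and Losert \cite{BL}.
Here the blocks have to recur, by Corollary~\ref{cor:rare}, and to begin periodically, by Theorem~\ref{thm:rigid}.
At each stage we place half of the new blocks periodically and half at random.

We write $A_{B}f=\avg_{n\in B}T^{n}f$ and $A_{t}=A_{[0,t)}$.
Start with $E_{0}=\{0\}$ and $q_{0}=1$.
Given $E_{k}\subset[0,q)$, where $q=q_{k}$, put $\ell=8^{k+1}$.
Choose a multiple $J$ of $2^{k}$ and integers $\xi_{0},\dots,\xi_{J-1}\in[0,2q)$ as in Lemma~\ref{lem:digits}.
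With $m=m_{k}=J(\ell-1)$ set
\begin{gather*}
P_{k}=\{iq:0\leq i<m\},\\
R_{k}=\{mq+2q(i\ell+l)+\xi_{i}:0\leq i<J,\ 0\leq l<\ell-1\},\\
D_{k}=P_{k}\cup R_{k},\qquad E_{k+1}=E_{k}+D_{k},\qquad q_{k+1}=mq+2qJ\ell.
\end{gather*}
The elements of $D_{k}$ are at least $q_{k}$ apart, $E_{k}$ is an initial segment of $E_{k+1}\subset[0,q_{k+1})$, and $n_{k}=|E_{k}|$ satisfies
\begin{equation}
\label{eq:sizes}
n_{k+1}=2m_{k}n_{k},\qquad3m_{k}q_{k}\leq q_{k+1}\leq4m_{k}q_{k}.
\end{equation}
Let $a$ enumerate $\bigcup_{k}E_{k}$.
For each $k$ this set is a union of translates of $E_{k}$ by integers at least $q_{k}$ apart.
Its upper Banach density is therefore at most $n_{k}/q_{k}\leq(2/3)^{k}$, hence zero.

Let $F$ be a process.
After adding a multiple of $|E|$ and rescaling we may assume $0\leq F(E)\leq|E|$.
Put
\[
f_{k}=F(E_{k})/n_{k},\qquad\Delta_{k}=A_{D_{k}}f_{k}-f_{k+1}.
\]
Subadditivity gives $\Delta_{k}\geq0$, and $\sum_{k}\int\Delta_{k}\leq1$.
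The conditional expectations $\gamma_{k}$ of $f_{k}$ on the invariant sets decrease to an invariant function $\gamma$.
We write $h_{k}=f_{k}-\gamma$, so that $|h_{k}|\leq1$.

\begin{lemma}
\label{lem:intervals}
The functions
\[
w_{k}=q_{k+1}^{-1}\max_{I\subset[0,q_{k+1})}\Big|\sum_{n\in I}T^{n}h_{k}\Big|,
\]
where $I$ runs over intervals, tend to $0$ almost everywhere.
\end{lemma}
\begin{proof}
For $l<k$ we have
\[
f_{k}=A_{D_{k-1}}\cdots A_{D_{l}}f_{l}-\sum_{l\leq i<k}A_{D_{k-1}}\cdots A_{D_{i+1}}\Delta_{i}.
\]
Each product of operators here is an average of powers $T^{n}$ with $0\leq n<q_{k}$.
Hence
\[
w_{k}\leq q_{k+1}^{-1}\max_{I\subset[0,2q_{k+1})}\Big|\sum_{n\in I}T^{n}(f_{l}-\gamma_{l})\Big|+(\gamma_{l}-\gamma)+2A_{2q_{k+1}}\sum_{i\geq l}\Delta_{i}.
\]
Birkhoff's theorem gives $\limsup_{k}w_{k}\leq3(\gamma_{l}-\gamma)$, and we let $l\to\infty$.
\end{proof}

We need a form of convergence to zero that survives averaging over the progressions $P_{k}$.
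Call a sequence of functions $u_{k}\geq0$ \emph{negligible} if for every $\eta>0$ we have, for all large $k$,
\begin{equation}
\label{eq:negligible}
u_{k}\leq\eta+b_{k}+A_{Cq_{k}}y_{k},
\end{equation}
where $C\in\N$, the functions $b_{k}\geq0$ satisfy $\sum_{k}\int b_{k}<\infty$, and the bounded functions $y_{k}$ decrease to $0$ almost everywhere.
Sums and positive multiples of negligible sequences are negligible.

\begin{lemma}
\label{lem:negligible}
If $(u_{k})$ is negligible, then so is the sequence $u'_{k+1}=A_{P_{k}}u_{k}$, and
\begin{equation}
\label{eq:progression}
\sup_{j\geq1}\frac1j\sum_{0\leq i<j}T^{iq_{k}}u_{k}\to0\quad\text{almost everywhere}.
\end{equation}
\end{lemma}
\begin{proof}
Counting multiplicities we get
\[
\frac1j\sum_{0\leq i<j}T^{iq_{k}}A_{Cq_{k}}y_{k}\leq\frac{1}{jq_{k}}\sum_{0\leq n<(j+C)q_{k}}T^{n}y_{k}.
\]
For $j=m_{k}$ this is at most $4(1+C)A_{(1+C)q_{k+1}}y_{k}$ by \eqref{eq:sizes}, which proves the first claim.
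For every $j$ it is at most $(1+C)\sup_{t}A_{t}y_{k}$, and this decreases to $0$ almost everywhere by the maximal ergodic theorem.
The contribution of $b_{k}$ to \eqref{eq:progression} tends to $0$ by the weak type $(1,1)$ maximal inequality for $T^{q_{k}}$ and the Borel--Cantelli lemma.
\end{proof}

\begin{lemma}
\label{lem:runs}
The sequence $(|h_{k}|)$ is negligible.
There is a negligible sequence $(u_{k})$ such that
\begin{equation}
\label{eq:runs}
\Big|\sum_{d\in B}T^{d}h_{k}\Big|+2\leq m_{k}u_{k+1}
\end{equation}
for every set $B$ of consecutive elements of $D_{k}$.
\end{lemma}
\begin{proof}
We have $w_{k}\leq1$ and $|Tw_{k}-w_{k}|\leq2/q_{k+1}$.
So for $0<\eta<1$ the inequality $w_{k}(x)>\eta$ implies $A_{q_{k+1}}w_{k}(x)\geq\eta^{2}/8$, and therefore
\[
w_{k}\leq\eta+8\eta^{-2}A_{q_{k+1}}\sup_{i\geq k}w_{i}.
\]
By Lemma~\ref{lem:intervals} the sequence $(w_{k-1})_{k}$ is negligible.

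Let $v_{k+1}$ be the maximum of $m_{k}^{-1}|\sum_{d\in B}T^{d}h_{k}|$ over the sets $B$ of consecutive elements of $R_{k}$.
At the cost of an error $O(2^{-k})$ we may restrict to the $O(4^{k})$ sets given by $s\leq i<t$ in the definition of $R_{k}$, with $s,t$ multiples of $2^{-k}J$.
By Lemma~\ref{lem:digits} and the spectral theorem, the sum over each of these sets differs by at most $3J=O(8^{-k}m_{k})$ in $L^{2}$ from $(2q_{k})^{-1}\sum_{n\in I}T^{n}h_{k}$ for an interval $I\subset[0,q_{k+1})$.
Summing the errors and using \eqref{eq:sizes} we obtain
\[
v_{k+1}\leq2w_{k}+e_{k},\qquad\|e_{k}\|_{2}=O(2^{-k}).
\]
Thus $(v_{k})$ is negligible.

Since $|P_{k}|=|R_{k}|=m_{k}$ and $\gamma$ is invariant,
\[
|h_{k+1}|\leq\tfrac12A_{P_{k}}|h_{k}|+v_{k+1}+\Delta_{k}.
\]
Iterating this $r$ times and using Lemma~\ref{lem:negligible}, we bound $|h_{k}|$ by $2^{-r}$ plus a negligible sequence.
As $r$ is arbitrary, $(|h_{k}|)$ is negligible.
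Finally we take $u_{k+1}=A_{P_{k}}|h_{k}|+v_{k+1}+2/m_{k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:good}]
Put $\tilde F(I)=F(a(I))-\gamma|I|$.
This function of intervals is subadditive and bounded by $|I|$.
We show that $\tilde F((0,N])=o(N)$ almost everywhere.

Call the intervals $(jn_{k},(j+1)n_{k}]$ \emph{$k$-blocks}.
The sequence $a$ maps each of them onto a translate of $E_{k}$.
An interval inside a $k$-block consists of consecutive $(k-1)$-blocks and at most $2n_{k-1}$ further indices.
So \eqref{eq:runs} gives, for $k\geq1$,
\begin{equation}
\label{eq:upper}
\tilde F(I)\leq n_{k}T^{d}u_{k}\quad\text{if $I$ lies in a $k$-block with image }E_{k}+d.
\end{equation}

Let $n_{k}\leq N<n_{k+1}$.
Applying \eqref{eq:upper} to $(0,N]$ and to $(N,n_{k+1}]$ we get
\[
n_{k+1}(h_{k+1}-u_{k+1})\leq\tilde F((0,N])\leq n_{k+1}u_{k+1}.
\]
By \eqref{eq:progression} this settles the range $N>n_{k+1}/8$.

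In the remaining range $j=\lceil N/n_{k}\rceil$ satisfies $j\leq m_{k}/2$ and $jn_{k}\leq2N$.
The first $j$ of the $k$-blocks have the images $E_{k}+iq_{k}$, $0\leq i<j$.
Put
\[
\psi_{k,j}=\sum_{0\leq i<j}T^{iq_{k}}f_{k}-F_{jn_{k}}/n_{k}\geq0.
\]
Subadditivity and \eqref{eq:upper} give
\[
\sum_{0\leq i<j}T^{iq_{k}}h_{k}-\psi_{k,j}-T^{(j-1)q_{k}}u_{k}
\leq\frac{\tilde F((0,N])}{n_{k}}\leq\sum_{0\leq i<j}T^{iq_{k}}u_{k}.
\]
In view of \eqref{eq:progression} it remains to show that $\max_{j\leq m_{k}/2}\psi_{k,j}/j\to0$ almost everywhere.

Let $\eta>0$ and let $G_{k}$ be the set where this maximum exceeds $\eta$.
For any disjoint intervals $[s_{l},s_{l}+j_{l})\subset[0,m_{k})$, subadditivity applied to $E_{k+1}$ yields
\[
\sum_{l}T^{s_{l}q_{k}}\psi_{k,j_{l}}\leq2m_{k}\Delta_{k}.
\]
Fix $x$.
Proceeding from left to right, we can cover the indices $0\leq s<m_{k}/2$ with $T^{sq_{k}}x\in G_{k}$ by such intervals, each satisfying $\psi_{k,j_{l}}(T^{s_{l}q_{k}}x)>\eta j_{l}$.
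Hence
\[
\eta\sum_{0\leq s<m_{k}/2}T^{sq_{k}}1_{G_{k}}\leq2m_{k}\Delta_{k}.
\]
Integration gives $\mu(G_{k})\leq4\eta^{-1}\int\Delta_{k}$, which is summable.
By the Borel--Cantelli lemma, $F_{N}/N\to\gamma$ almost everywhere.

For the last assertion apply this to the exterior powers of $A$.
By \cite[Proposition 1.3]{Rue}, if $\Pi_{N}$ are the partial products of a bounded sequence of matrices and $N^{-1}\log\|\Pi_{N}^{\wedge p}\|$ converges for every $p$, then $(\Pi_{N}^{*}\Pi_{N})^{1/2N}$ converges.
\end{proof}

\appendix
\section{An almost invariant coloring}
The point of the next lemma is that the constant depends only on the number of shifts and not on their size.
The proof uses minima of random labels, as in Broder's min-wise hashing \cite{Bro}.
\begin{lemma}
\label{lem:colour}
For all $s\in\N$ and $0<\epsilon<1$ there is an integer $C(s,\epsilon)$ with the following property.
For every $D\subset\Z$ with $|D|\leq s$ there is a local function $\chi:[0,1]^{\Z\times\N}\to\{0,1\}$ of mean $1/2$ such that
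\begin{enumerate}
\item $\mu\{\chi=T^{o}\chi=b\}\geq(1-\epsilon)/2$ for all $o\in D$ and $b\in\{0,1\}$, and
\item $\chi$ and $T^{o}\chi$ are independent for all but $C(s,\epsilon)$ integers $o$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sets $B_{r}=\{\sum_{d\in D}n_{d}d:|n_{d}|\leq r\}$ satisfy $|B_{r}|\leq(2r+1)^{s}$.
So $|B_{r+1}|\leq(1+\epsilon/2)|B_{r}|$ for some $r$ bounded in terms of $s$ and $\epsilon$.
Put $B=B_{r}$.
For $o\in D$ we have $B\cup(B+o)\subset B_{r+1}$, and thus
\[
|B\cap(B+o)|\geq(1-\epsilon)|B\cup(B+o)|.
\]
Using two rows, attach a uniform label and an independent fair bit to every integer.
Let $\chi$ be the bit of the element of $B$ with the least label.
The sets $B$ and $B+o$ select the same element with probability $|B\cap(B+o)|/|B\cup(B+o)|$, which gives the first claim.
The second holds because $B$ and $B+o$ are disjoint unless $o\in B-B$, and $|B-B|\leq(4r+1)^{s}$.
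\end{proof}

\section{Randomly shifted progressions}
We write $e(\theta)=e^{2\pi i\theta}$.
\begin{lemma}
\label{lem:digits}
Let $q\geq1$ and $\ell\geq2$ be integers.
For every large $J$ there are integers $\xi_{0},\dots,\xi_{J-1}\in[0,2q)$ such that for all $0\leq s\leq t\leq J$ and $\theta\in\R$
\[
\Big|\sum_{s\leq i<t}\ \sum_{0\leq l<\ell-1}e\big((2q(i\ell+l)+\xi_{i})\theta\big)-\frac1{2q}\sum_{2q\ell s\leq n<2q\ell t}e(n\theta)\Big|\leq3J.
\]
\end{lemma}
\begin{proof}
Choose the $\xi_{i}$ independently and uniformly, and denote the sum over $l$ by $Y_{i}(\theta)$.
The mean of $Y_{i}(\theta)$ is $(2q)^{-1}\sum e(n\theta)$, taken over all but the last $2q$ integers of $[2q\ell i,2q\ell(i+1))$.
So the expression in the lemma has mean of modulus at most $J$.
Since $|Y_{i}|\leq\ell$, Hoeffding's inequality gives
\[
\PP\Big(\Big|\sum_{s\leq i<t}(Y_{i}(\theta)-\E Y_{i}(\theta))\Big|>J\Big)\leq4\exp(-J/4\ell^{2}).
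\]
The expression is $1$-periodic in $\theta$ with Lipschitz constant $O_{q,\ell}(J^{2})$.
Up to a further error $J$ it therefore suffices to consider $O_{q,\ell}(J)$ values of $\theta$.
A union bound over these values and over $s,t$ completes the proof.
\end{proof}

\end{document}
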